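# Coulomb gap at arbitrary tunneling conductance in granular metals of any dimensionality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a normal granular metal described by the Ambegaokar–Eckern–Schön phase functional is an insulator at every tunneling conductance $g$ and in every dimension $d$. The Coulomb gap is at least $E_c\exp[-2\pi dg-O(\sqrt{g\ln g})]$, uniformly in the size of the array, so there is no critical conductance at which it closes. Up to terms $o(g)$, the logarithmic law of Efetov and Tschersich bounds the conductivity at imaginary frequencies from above, all the way down to the scale where this law gives zero. Below the gap the response is dielectric. The proof uses no expansion in $g$, $1/g$ or $1/d$, and it allows long range Coulomb interaction and unequal junctions.

---

The thick granular Al-Ge films measured by Gerber *et al.* [1] fall into two groups once superconductivity is removed by a magnetic field. In weakly coupled films the resistance grows exponentially on cooling. In strongly coupled films it grows only as $T^{-0.117}$. Efetov and Tschersich [2] explained the slow growth using the phase functional of Ambegaokar, Eckern and Schön (AES) [3]. For an array with charging energy $E_c$ and dimensionless tunneling conductance $g\gg1$ they obtained $\sigma=\sigma_0[1-(2\pi dg)^{-1}\ln(gE_c/T)]$. Having found activation at $g\ll1$, they inferred that in any dimension the Coulomb gap disappears at a critical value $g_c$. A transition in two dimensions had been proposed earlier by Fazio and Schön [4].

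Later calculations pointed the other way. Instanton methods at $g\gg1$ gave a gap proportional, in our normalization, to $e^{-\pi g}$ for a chain [5] and to $e^{-4\pi g}$ for a square lattice [6]. The authors of Ref. [6] concluded that the two-dimensional transition is absent. A mean field theory for large coordination number gave a gap of order $gE_ce^{-2\pi dg}$ [7]. Perturbation theory in $g$ and simulations of a chain led to the conjecture that transport is activated in all dimensions [8].

Each of these treatments is approximate and is tied to a limiting case or to low dimension. The rigorous results known to us [9,10] apply to one grain or one junction, where the phase correlator decays as a power and there is no hard gap. They leave open the three-dimensional array at $g\gtrsim1$, which is the experimental situation.

In this paper we decide the question for the AES model by exact inequalities. The grains occupy an arbitrary finite set $\Lambda\subset\mathbb Z^d$. Imaginary time runs over a circle of length $\beta=1/T$, and $|t|$ denotes distance on this circle. Each bond $b=(i,j)$ between neighbors is counted once, and we write $\phi_b=\phi_i-\phi_j$ and $z_b=e^{i\phi_b}$. The action is $S=S_c+S_t$, with

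$$
S_c=\frac14\int\dot\phi\cdot B^{-1}\dot\phi\,dt,\qquad 
S_t=\sum_b\iint J_b(t,t')\,\big[1-\cos(\phi_b(t)-\phi_b(t'))\big]\,dt\,dt'. \tag{1}
$$

Here $B$ is $e^2/2$ times the inverse capacitance matrix. All winding numbers are summed over, and there are no offset charges. We assume only that $J_b$ is a bounded even function of $t-t'$ and that

$$
B\ge E_c\mathbb 1,\qquad 0\le J_b\le g\,k(t-t'),\qquad k(t)=\frac{\pi T^2}{\sin^2\pi Tt}\le\frac{\pi}{4|t|^2}. \tag{2}
$$

The functional of Ref. [2] is $J_b=gk$. Boundedness of $J_b$ expresses the finite band width, and none of our estimates depends on this cutoff. Since $g$ in Eq. (2) is only an upper bound on the conductances, we may take $g\ge2$.

To define the conductivity, we add $A(t)=A_0\cos\omega t$ to $\phi_b$ on all bonds along one axis, where $\omega>0$ is a Matsubara frequency. The Kubo formula, with both its diamagnetic and paramagnetic terms, reads

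$$
-\ln\frac{Z[A]}{Z[0]}=\frac{|\Lambda|}{2}\,\omega\,\sigma(i\omega)\int A^2dt+o(A_0^2). \tag{3}
$$

In these units the Drude value is $\sigma_0=2g$. We also consider the total excess charge $Q$ at chemical potential $\mu$, and the correlator $\Pi_i$ that multiplies the free electron Green function of a grain.

*There is a constant $C$, depending only on $d$, such that with*

$$
\Delta=E_c\exp\big(-2\pi dg-C\sqrt{g\ln g}\,\big) \tag{4}
$$

*the following bounds hold for every array obeying Eq. (2) and every temperature:*

$$
\Pi_i(\tau)\equiv\langle e^{i\phi_i(\tau)-i\phi_i(0)}\rangle\le Ce^{-\Delta|\tau|}, \tag{5}
$$

$$
|\langle Q\rangle_\mu|\le|\Lambda|\,e^{-\Delta/T}\qquad(|\mu|\le\Delta,\ T\le\Delta), \tag{6}
$$

$$
\sigma(i\omega)\le2\Big[g-\frac1{2\pi d}\ln\frac{E_c}{\omega}\Big]_++C\sqrt{g\ln g}\qquad(\omega\le E_c), \tag{7}
$$

$$
\sigma(i\omega)\le\omega/\Delta . \tag{8}
$$

Here $[x]_+=\max(x,0)$. We first derive an inequality on which all four bounds rest. We then treat the logarithmic regime, and after it the insulating one.

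From now on $E_c=1$, and $C$ denotes constants that depend only on $d$ and may change from line to line. We assume that $g$ exceeds a large $g_0(d)$. This loses nothing: Eq. (2) for a smaller $g$ implies Eq. (2) for $g_0$, and Eq. (7) for bounded $g$ follows from $\sigma\le2g$, proved below.

We start from the standard charge representation (see, e.g., Ref. [7]). Call $F=\exp(i\sum_s\nu_s\cdot\phi(t_s))$, with $\nu_s\in\mathbb Z^\Lambda$, a *source*. The action $S_c$ corresponds to the Hamiltonian $n\cdot Bn$ with integer charges $n_i$, and $e^{i\phi_i}$ raises $n_i$ by one. Therefore

$$
\int D\phi\,e^{-S_c}F=\sum_{n(\cdot)}\exp\Big(-\int n\cdot Bn\,dt\Big), \tag{9}
$$

where the sum runs over periodic integer step functions that jump by $\nu_s$ at $t_s$.

Let $J_b(t,t')\ge0$ now be any bounded symmetric kernels, not necessarily functions of $t-t'$. Dropping a constant from $S_t$, we set

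$$
Z_J=\int D\phi\,e^{-S_c}\exp\sum_b\iint J_b\,z_b(t)\bar z_b(t').
$$

Expanding the last exponential produces a gas of *pairs* $p=(b,t,t')$. Each pair moves an electron across $b$ at time $t$ and back at time $t'$. By Eq. (9), every configuration of pairs and charges has nonnegative weight, also in the presence of a source. Let $[X]_F$ be the weighted sum of a quantity $X$ over configurations with source $F$, divided by $Z_J$. Then $[1]_F=\langle F\rangle$. In particular, the bond correlator $P_b(t,t')=\langle z_b(t)\bar z_b(t')\rangle$ lies between $0$ and $1$.

For bounded real functions $\theta(p)=\theta_b(t,t')$ and $v_i(t)$, put $X_{\theta,v}=\exp(\sum_p\theta(p)+\int v\cdot n\,dt)$. The first term in the exponent multiplies $J_b$ by $e^{\theta_b}$. After completing the square, the second becomes an offset charge $B^{-1}v/2$, which by Poisson summation is a pure phase $e^{i\Theta[\phi]}$ in the functional integral. Thus

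$$
[X_{\theta,v}]_F=\frac{e^{\frac14\int v\cdot B^{-1}v}}{Z_J}\int D\phi\;e^{-S_c+i\Theta}\,F\,\exp\sum_b\iint J_be^{\theta_b}z_b(t)\bar z_b(t'). \tag{10}
$$

We extend this formula linearly to superpositions of sources.

The modulus of the last exponential is the tunneling weight of a new model, with kernels $\tilde J_b=\frac12J_b\,(e^{\theta_b(t,t')}+e^{\theta_b(t',t)})$. Its bond correlator will be written $\tilde P_b$. Jensen's inequality in the new model gives $Z_J/Z_{\tilde J}\ge\exp[-\sum_b\iint(\tilde J_b-J_b)\tilde P_b]$. Hence

$$
\big|[X_{\theta,v}]_F\big|\le e^{\Gamma}\langle|F|\rangle_{\tilde J},\qquad 
\Gamma=\frac14\sum_i\int v_i^2\,dt+\sum_b\iint(\tilde J_b-J_b)\tilde P_b . \tag{11}
$$

One special case will be used twice. Let $a_i(t)$ be real, periodic and Lipschitz, and let $a_b=a_i-a_j$. For any function of time write $\delta f=f(t)-f(t')$. Periodicity of $a\cdot n$ gives

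$$
\int\dot a\cdot n\,dt+\sum_p\delta a_b+\sum_s\nu_s\cdot a(t_s)=0 .
$$

Taking $\theta_b=-\delta a_b$ and $v=-\dot a$ in Eq. (11), we obtain

$$
|\langle F(\phi)\rangle_J|\le e^{\Gamma}\langle|F(\phi+ia)|\rangle_{\tilde J},\qquad\tilde J_b=J_b\cosh\delta a_b. \tag{12}
$$

This is the complex translation of McBryan and Spencer [11]. In its usual form one replaces $\tilde P_b$ by $1$, which gives only a power law. We keep $\tilde P_b$, so that the cost $\Gamma$ contains the renormalized conductance.

Since Eq. (12) changes the model, we need a class of models on which it can be iterated. Let $\mathcal J(\ell)$ consist of all bounded symmetric kernels with $0\le J_b\le gk+h_b$, where $h_b\ge0$ is symmetric and $\sup_t\int h_b(t,t')dt'\le1/\ell$. For an arc $I$ of the time circle, put $y_{b,I}=|I|^{-1}\int_Iz_b\,dt$.

Let $M(\ell)$ be the supremum of $\langle|y_{b,I}|^2\rangle_J$ over $J\in\mathcal J(\ell)$, all bonds, and all arcs with $|I|\ge\ell$. For $\ell>\beta$ set $M=0$. The function $M$ is nonincreasing and at most $1$, and $gM(\ell)$ plays the role of the running conductance. By convexity, arcs with $\ell\le|I|\le2\ell$ suffice in the supremum. The Schwarz inequality gives

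$$
\int_I\int_{I'}P_b\le M(\ell)\,|I|\,|I'|\qquad\big(J\in\mathcal J(\ell);\ |I|,|I'|\ge\ell\big). \tag{13}
$$

Eq. (13) controls the stiffness felt by slow fields. For a smooth real $f=\sum_mc_me^{i\omega_mt}$, with $\omega_m=2\pi Tm$, define $\mathcal E_s=4\pi\sum_m|m|\,|\omega_m|^s|c_m|^2$. We claim that for $J\in\mathcal J(\ell)$ and $\ell\le\beta$,

$$
\iint k\,(\delta f)^2P_b\le\Big(\sqrt{M(\ell)\mathcal E_0}+\ell\sqrt{\mathcal E_2}\Big)^2. \tag{14}
$$

To see this, write $k(\delta f)^2=D^2$ with $D=\sqrt\pi\,T\,\delta f/\sin\pi T(t-t')$. For $m>0$,

$$
\frac{e^{i\omega_mt}-e^{i\omega_mt'}}{\sin\pi T(t-t')}=2i\sum e^{i\xi t+i\xi't'},
$$

where the sum is over the $m$ pairs of positive fermionic frequencies with $\xi+\xi'=\omega_m$. These exponentials and their conjugates are orthogonal in $L^2([0,\beta]^2)$. It follows that $\|D\|^2=\mathcal E_0$ and $\|\nabla D\|^2\le\mathcal E_2$.

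Divide $[0,\beta]^2$ into equal squares with side between $\ell$ and $2\ell$, and let $\bar D$ be the average of $D$ on each square. Eq. (13) gives $\iint\bar D^2P_b\le M(\ell)\mathcal E_0$. The Poincaré inequality and $P_b\le1$ give $\iint(D-\bar D)^2P_b\le\ell^2\mathcal E_2$. The triangle inequality with weight $P_b$ yields Eq. (14).

We can now prove one step of the renormalization group as an inequality. *If $\ell\ge1$, $\ gM(\ell)\le G\le g$ and $1/g\le\eta\le1$, then*

$$
M(\ell')\le M(\ell)\,e^{-\eta+C_1\eta^2},\qquad\ell'=g^5e^{2\pi dG\eta}\,\ell, \tag{15}
$$

*where $C_1\ge1$ depends only on $d$.*

Fix $J\in\mathcal J(\ell')$, a bond $b=(i,j)$ and an arc $I$ with $\ell'\le|I|\le2\ell'$. Cut $I$ into equal arcs with length between $\ell$ and $2\ell$. Then $\langle|y_{b,I}|^2\rangle$ is the mean of $\langle F\rangle$, $F=y_{b,I_1}\bar y_{b,I_2}$, over all choices of two small arcs. Let $t_1,t_2$ be their centers, and let $x=|t_1-t_2|\le2\ell'$. The choices with $x<\ell'/g^2$ form a fraction at most $3/g^2\le3\eta^2$, and each contributes at most $M(\ell)$. For the others we apply Eq. (12) with $a_l(t)=u_lf(t)$.

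For the spatial factor we take the screened potential of a dipole. On $\mathbb Z^d$ let $U=(-\nabla^2+g^{-2})^{-1}(e_i-e_j)$, where $e_i$ is the indicator of grain $i$. Put $R=U_i-U_j$ and $u=U/R$. With $\hat q^2=2\sum_a(1-\cos q_a)$, cubic symmetry gives

$$
1-dR=\int\frac{d^dq}{(2\pi)^d}\frac{g^{-2}}{\hat q^2+g^{-2}}\le\int\frac{dq_1}{2\pi}\frac{g^{-2}}{2-2\cos q_1+g^{-2}}\le\frac1{2g}.
$$

Consequently, after restriction to $\Lambda$,

$$
u_b=1,\qquad\sum_{b'}u_{b'}^2+g^{-2}\sum_lu_l^2\le\frac1R\le d\Big(1+\frac1g\Big). \tag{16}
$$

The factor $d$ thus enters through the resistance between neighboring grains, as it does in the perturbative renormalization group [12].

For the time factor we put $r=g^2\ell$ and

$$
\begin{gathered}
W(t)=\sum_{m\ge1}\frac{e^{-\omega_mr}}{m}(1-\cos\omega_mt)=\frac12\ln\Big(1+\frac{\sin^2\pi Tt}{\sinh^2\pi Tr}\Big),\\
f(t)=\frac\eta w\,[W(t-t_2)-W(t-t_1)],\qquad w=W(x).
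\end{gathered} \tag{17}
$$

Since $r\le x\le\beta/2$, we have $w\ge\ln(x/r)-1\ge2\pi dG\eta+1$. The series gives $|\dot W|\le1/r$. The closed form and the subadditivity of $|\sin|$ give $|W(t+x)-W(t)|\le w+1$. The Fourier coefficients of $f$ are given by $c_0=0$ and

$$
|c_m|^2=\frac{\eta^2}{w^2}\,e^{-2|\omega_m|r}\,\frac{1-\cos\omega_mx}{2m^2}.
$$

From these facts,

$$
\begin{gathered}
f(t_1)=-f(t_2)=\eta,\qquad|f|\le2\eta,\qquad|\dot f|\le2\eta/r,\\
\mathcal E_s\le\frac{4\pi\eta^2}{w\,r^s}\quad(s=0,1,2),\qquad\int\dot f^2dt=\tfrac12\mathcal E_1,\qquad\int f^2dt\le\pi^2\eta^2x .
\end{gathered} \tag{18}
$$

By Eqs. (16) and (18), $\cosh(u_{b'}\delta f)-1\le C\min(1,|t-t'|^2/r^2)$. The excess of $\tilde J_{b'}$ over $gk$ therefore has integral over $t'$ at most $Cg/r+C/\ell'\le1/\ell$. Hence $\tilde J\in\mathcal J(\ell)$, and Eqs. (13) and (14) apply to the new model.

To estimate $\Gamma$ we use $\cosh(u_{b'}\delta f)-1\le\frac12(1+C\eta^2)u_{b'}^2(\delta f)^2$ and $\iint h_{b'}(\delta f)^2\le(4/\ell')\int f^2$. This gives

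$$
\begin{aligned}
\Gamma&\le\frac{Cg^2\eta^2}{r}+\frac d2\Big(1+\frac1g\Big)(1+C\eta^2)\Big[g\big(\sqrt{M(\ell)}+g^{-2}\big)^2\,\frac{4\pi\eta^2}{w}+8\pi^2\eta^2\Big]\\
&\le(1+C\eta)\frac{2\pi dG\eta^2}{w}+C\eta^2\;\le\;\eta+C\eta^2 .
\end{aligned} \tag{19}
$$

The translation multiplies $z_b(t)$ by $e^{-f(t)}$ and $\bar z_b(t')$ by $e^{f(t')}$. On $I_1$ and $I_2$ respectively, each factor is at most $e^{-\eta+2\eta/g^2}$. The Schwarz inequality and $\tilde P_b\ge0$ then give $\langle|F(\phi+ia)|\rangle_{\tilde J}\le e^{-2\eta+4\eta^2}M(\ell)$. Together with Eq. (19), this shows that $\langle F\rangle\le M(\ell)e^{-\eta+C\eta^2}$. Adding the contribution of the nearby arcs proves Eq. (15).

We iterate Eq. (15) starting from $\ell_0=1$ and $G_0=g$, with

$$
\eta_s=\min\Big(\frac1{2C_1},\sqrt{\frac{\ln g}{G_s}}\Big),\qquad G_{s+1}=G_se^{-\eta_s+C_1\eta_s^2},\qquad\ell_{s+1}=g^5e^{2\pi dG_s\eta_s}\ell_s .
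$$

Then $gM(\ell_s)\le G_s$ for all $s$. Because $G_s\eta_s^2\le\ln g$, each step satisfies

$$
\ln(\ell_{s+1}/\ell_s)\le2\pi d\,(G_s-G_{s+1})+C\ln g,\qquad G_s-G_{s+1}\le\sqrt{g\ln g}.
$$

While $\eta_s<1/(2C_1)$, each step lowers $\sqrt{G_s}$ by at least $\frac18\sqrt{\ln g}$. Afterwards $G_s\le C\ln g$, and $G_s$ decreases geometrically. Any fixed $\varepsilon=\varepsilon(d)>0$ is therefore reached in at most $C\sqrt{g/\ln g}$ steps. Summing over the steps and using the monotonicity of $M$ between them, we find

$$
gM(\ell)\le\Big[g-\frac{\ln\ell}{2\pi d}\Big]_++C\sqrt{g\ln g}\qquad(\ell\ge1), \tag{20}
$$

$$
gM(\ell_*)\le\varepsilon\quad\text{for some}\quad1\le\ell_*\le\exp\big(2\pi dg+C\sqrt{g\ln g}\,\big). \tag{21}
$$

Two smallness conditions on $\varepsilon$ will appear below. The constants in them do not depend on $\varepsilon$.

The logarithmic bound on the conductivity now follows. Jensen's inequality and the symmetry $\phi\to-\phi$ give $-\ln(Z[A]/Z[0])\le\sum_b\iint J_b(1-\cos\delta A)P_b$, where the sum is over bonds along the field. By Eq. (3),

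$$
\sigma(i\omega)\le\max_b\frac{g\iint k\,(\delta A)^2P_b}{\omega\int A^2dt}=\frac{2g}{\omega}\max_b\int k(t)(1-\cos\omega t)P_b(t,0)\,dt\le2g. \tag{22}
$$

For $f=A$ one has $\mathcal E_0=2\omega\int A^2$ and $\mathcal E_2=\omega^2\mathcal E_0$, so Eq. (14) gives $\sigma(i\omega)\le2g(\sqrt{M(\ell)}+\ell\omega)^2$. If $\omega\le1/g$, we take $\ell=1/(g\omega)$ and obtain Eq. (7) from Eq. (20). If $\omega>1/g$, Eq. (7) follows from $\sigma\le2g$.

We turn to times beyond $\ell_*$. A small running conductance does not by itself imply a gap, because neighboring grains remain strongly coupled through pairs of short duration. We handle these pairs by absorbing them into the definition of the charge, and then use a Peierls argument.

Put $\Delta=1/(g^4\ell_*)$. By Eq. (21), this is at least as large as the value in Eq. (4), so it suffices to prove Eqs. (5), (6) and (8) with it. For $T>\Delta$, Eq. (5) follows from $\Pi_i\le1$. Let therefore $T\le\Delta$. Divide the circle into $K$ equal intervals of length $L$, where $g^2\ell_*\le L\le2g^2\ell_*$, with no source at an endpoint.

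Call a pair *short* if $|t-t'|\le L$, and *long* otherwise. For a short pair, let $\chi_p$ be the function supported on the shorter arc between $t$ and $t'$ that jumps by $+1$ at $t$ and by $-1$ at $t'$. Define the dressed charge

$$
N(t)=n(t)-\sum_{p\ \text{short}}\chi_p(t)\,(e_i-e_j), \tag{23}
$$

where $(i,j)$ is the bond of $p$. It is integer valued and has the same total as $n$. It jumps only at sources and at the ends of long pairs.

A *cell* is a grain together with one of the $K$ intervals. Each cell has at most $2d+2$ nearest neighbors in space and time. A pair *touches* the cells that contain $(i,t)$, $(j,t)$, $(i,t')$ and $(j,t')$. A cell is *bad* if it contains a source, is touched by a long pair, or has $N_i\ne0$ somewhere in it.

Bad cells are rare in the following sense. *Let $Y$ be a set of cells that contain no source, and let $N(Y)$ be the sum over these cells of $\int N_i\,dt$. Then for $|\mu|\le1/L$,*

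$$
\big[\,\mathbb 1(\text{all cells of }Y\text{ are bad})\;e^{\mu N(Y)}\big]_F\le\zeta^{|Y|},\qquad\zeta=\frac1{2e(2d+2)^2}. \tag{24}
$$

To prove this, we give each bad cell of $Y$ a type $\kappa$. We set $\kappa=0$ if a long pair touches the cell. Otherwise $N_i$ is a nonzero constant integer in the cell, and $\kappa=\pm1$ is its sign. Fix one of the $3^{|Y|}$ assignments of types, and define $\lambda$ by $3e^{1-\lambda}=\zeta$.

In Eq. (11) take $v_i(t)=\mu+\kappa\lambda/L$ in the cells of $Y$, and $v=0$ elsewhere. For a short pair take $\theta(p)=-\int\chi_p(v_i-v_j)dt$. By Eq. (23), these terms turn $\int v\cdot n$ into $\int v\cdot N$. For a long pair let $\theta(p)$ be $\lambda$ times the number of type $0$ cells of $Y$ that it touches. Every configuration with the assigned types then has $X_{\theta,v}\ge e^{\lambda|Y|+\mu N(Y)}$.

For short pairs, $\theta$ is odd under $t\leftrightarrow t'$ and $|\theta|\le2(\lambda+1)|t-t'|/L$. For long pairs, $0\le\theta\le4\lambda$. In both cases

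$$
0\le\tilde J_b-J_b\le\frac{Cg}{L^2+|t-t'|^2},
$$

and the difference vanishes unless $(b,t,t')$ touches $Y$. Its integral over $t'$ is at most $Cg/L\le1/\ell_*$, so $\tilde J\in\mathcal J(\ell_*)$.

We apply Eq. (13) to each product of two intervals. Two intervals that are $s$ steps apart contribute at most $CgM(\ell_*)/(1+s^2)$ on a given bond. Summing over $s$ and over the bonds at the cells of $Y$ gives

$$
\Gamma\le|Y|\Big(\frac{(\lambda+1)^2}{4L}+C\varepsilon\Big)\le|Y|,
$$

provided $\varepsilon$ is small. This is the first condition on $\varepsilon$. Since $|F|=1$, each assignment of types contributes at most $e^{(1-\lambda)|Y|}$, and Eq. (24) follows.

Consider a connected component of the set of bad cells, and its total dressed charge at time $t$. An end of a long pair does not change this charge, since it moves an electron between two adjacent bad cells. Passing from one interval to the next does not change it either: if $N_i\ne0$ at the common endpoint, both cells of grain $i$ are bad and lie in the same component. The charge of a component therefore changes only at sources.

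For $F=e^{i\phi_i(\tau)-i\phi_i(0)}$, periodicity in time forces the two source cells into one component. They are then joined by a self-avoiding path of bad cells with $s\ge|\tau|/L-1$ steps. There are at most $(2d+2)^s$ such paths, and Eq. (24) with $\mu=0$ applies to their $s-1$ interior cells. For $|\tau|\ge2L$ we obtain

$$
\Pi_i(\tau)\le\sum_{s\ge|\tau|/L-1}(2d+2)^s\zeta^{s-1}\le Ce^{-|\tau|/L}.
$$

For smaller $|\tau|$ the last bound follows from $\Pi_i\le1$. As $1/L\ge2\Delta$, Eq. (5) is proved.

Without sources, the charge of every component is constant. It can be nonzero only if the component meets all $K$ intervals. Let $Y$ be the union of the components that do so. Then $\beta Q=N(Y)$. At most $(2d+2)^{2s}$ connected sets of $s$ cells contain a given cell, and every component of $Y$ contains a cell of the first interval. Summing Eq. (24) over all possible $Y$, we find for $|\mu|\le1/L$

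$$
\psi(\mu)\equiv\ln[e^{\beta\mu Q}]_1\le|\Lambda|\sum_{s\ge K}(2d+2)^{2s}\zeta^s\le|\Lambda|e^{-K}. \tag{25}
$$

The function $\psi$ is convex, even and nonnegative. For $|\mu|\le\Delta$ it follows that $\beta|\langle Q\rangle_\mu|=|\psi'(\mu)|\le\psi(2\Delta)/\Delta$. Since $K\ge\Delta/T\ge1$, this is Eq. (6).

It remains to prove Eq. (8), now at any temperature. Unlike $\Pi_i$, the bond correlator has a power law tail due to inelastic cotunneling [8]. We show that this tail is integrable. Put $r=g^2\ell_*$ and let $x=|t_1-t_2|>4r$. In Eq. (12) we take $F=z_b(t_1)\bar z_b(t_2)$ with $b=(i,j)$, and translate only the phase of grain $i$, by

$$
a_i=f_1-f_2,\qquad f_s(t)=\frac34\Big[\ln\frac{x}{4\rho_s(t)}\Big]_+,\qquad\rho_s(t)=\max(r,|t-t_s|).
$$

Then $|F(\phi+ia)|=(4r/x)^{3/2}$ and $\int\dot a_i^2dt\le C/r$.

The supports of $f_1$ and $f_2$ are at distance at least $x/2$. If $t$ lies in the first and $t'$ in the second, then

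$$
k\,(\cosh\delta a_i-1)\le Cx^{-1/2}\rho_1(t)^{-3/4}\rho_2(t')^{-3/4},
$$

and similarly with $t$ and $t'$ exchanged. In all other cases at most one $\delta f_s$ is nonzero. Let $\rho_<\le\rho_>$ be the values of the corresponding $\rho_s$ at $t$ and $t'$. Using $|\delta f_s|\le\frac34\ln(\rho_>/\rho_<)$ and $|t-t'|\ge\rho_>-\rho_<$, we get

$$
k\,(\cosh\delta a_i-1)\le C\rho_<^{-3/4}\rho_>^{-5/4}\,\mathbb 1(\rho_<\le x/4).
$$

Over its domain, each of these majorants has integral over $t'$ at most $C/r$, and double integral at most $C\ln(x/r)$. The first property gives $\tilde J\in\mathcal J(\ell_*)$. The second survives when the majorants are replaced by their maxima on squares of side between $\ell_*$ and $2\ell_*$, because $\rho_s$ changes there by at most a factor of $2$. Eq. (13) thus gives $\Gamma\le C+C\varepsilon\ln(x/r)$. Our second condition on $\varepsilon$ is $C\varepsilon\le1/6$, and with it

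$$
P_b(t_1,t_2)\le C\,(r/x)^{4/3}. \tag{26}
$$

Eq. (22) now gives $\sigma(i\omega)\le g\omega\max_b\int P_b(t,0)dt\le Cg^3\ell_*\omega\le\omega/\Delta$. This completes the proof of Eqs. (5)–(8).

The argument for Eqs. (5) and (6) used the lattice only through the number of neighbors and Eq. (16). On an arbitrary network with at most $z$ contacts per grain, the choice $u=(e_i-e_j)/2$ gives $\sum_{b'} u_{b'}^2\le(z+1)/2$. These two bounds therefore hold for amorphous packings as well, with $2d$ replaced by $z+1$ in Eq. (4) and with $C$ depending on $z$.

For kernels that come from a tunneling Hamiltonian, the usual spectral representations turn our results into statements at real energies. At $T=0$ one has $\Pi_i(\tau)=\int_0^\infty e^{-E\tau}d\nu(E)$, where $\nu(E)$ is the tunneling density of states divided by its bare value. By Eq. (5), $\nu$ vanishes for $|E|<\Delta$. At $T>0$ one has $\int\nu(E)\,dE/[2\cosh(E/2T)]=\pi T\,\Pi_i(\beta/2)$. The dc conductance of a weak tunnel contact to the array, divided by its bare value, is therefore activated:

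$$
\int\frac{\nu(E)\,dE}{4T\cosh^2(E/2T)}\le\frac\pi2\,\Pi_i(\beta/2)\le Ce^{-\Delta/2T}. \tag{27}
$$

For the bulk, $\sigma(i\omega)=\frac2\pi\int_0^\infty\mathrm{Re}\,\sigma(\Omega)\,\omega\,d\Omega/(\Omega^2+\omega^2)$ with $\mathrm{Re}\,\sigma\ge0$. Eq. (8) at $\omega=2\pi T$ then gives

$$
\frac1{2\pi T}\int_0^{2\pi T}\mathrm{Re}\,\sigma(\Omega)\,d\Omega\le\frac{2\pi^2T}{\Delta}. \tag{28}
$$

All these bounds are one-sided. The exponent in Eq. (4) agrees with the scale at which the logarithmic law of Ref. [2] breaks down, with the instanton result for $d=2$ [6], and with mean field theory [7]. We expect it to be exact for $d\ge2$, but we have not proved a matching upper bound on the gap. For $d=1$, Ref. [5] predicts a larger gap. For the bulk conductivity we have proved Eq. (28), which is weaker than the Arrhenius law expected at strictly zero frequency. We have not excluded singularities inside the insulating phase, and random offset charges are not covered.

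The slow growth of the resistance in Ref. [1] is compatible with a gap. If the measured exponent $0.117$ is identified with $(2\pi dg)^{-1}$, as in Ref. [2], the leading factor in Eq. (4) is about $2\times10^{-4}$. This leaves a wide temperature range for logarithmic behavior, although the number is only indicative because we have not evaluated $C$. Moreover, the AES functional describes a real sample only at $T\gg\max(\delta,g\delta)$, where $\delta$ is the level spacing of a grain. Coherent motion below this scale is expected to make three-dimensional arrays metallic at $g>(2\pi d)^{-1}\ln(E_c/\delta)$ [13]. Our result shows that any such metal requires effects outside the phase functional.

In conclusion, we have proved that the AES model of a granular metal has a hard Coulomb gap, an incompressible plateau and a dielectric response at every tunneling conductance and in every dimension. The logarithmic regime is a crossover, and the model has no critical conductance at which the gap closes.

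---

[1] A. Gerber, A. Milner, G. Deutscher, M. Karpovsky, and A. Gladkikh, Phys. Rev. Lett. **78**, 4277 (1997).

[2] K. B. Efetov and A. Tschersich, Europhys. Lett. **59**, 114 (2002), cond-mat/0109033; Phys. Rev. B **67**, 174205 (2003).

[3] V. Ambegaokar, U. Eckern, and G. Schön, Phys. Rev. Lett. **48**, 1745 (1982).

[4] R. Fazio and G. Schön, Phys. Rev. B **43**, 5307 (1991).

[5] A. Altland, L. I. Glazman, and A. Kamenev, Phys. Rev. Lett. **92**, 026801 (2004).

[6] J. S. Meyer, A. Kamenev, and L. I. Glazman, Phys. Rev. B **70**, 045310 (2004), cond-mat/0401343.

[7] I. S. Beloborodov, A. V. Lopatin, and V. M. Vinokur, Phys. Rev. B **72**, 125121 (2005).

[8] Y. L. Loh, V. Tripathi, and M. Turlakov, *Effective charging energy for a regular granular metal array*, cond-mat/0501749.

[9] A. Messager, S. Miracle-Solé, and J. Ruiz, Ann. Inst. H. Poincaré A **40**, 85 (1984).

[10] H. Spohn and W. Zwerger, J. Stat. Phys. **94**, 1037 (1999).

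[11] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).

[12] M. V. Feigel'man, A. S. Ioselevich, and M. A. Skvortsov, Phys. Rev. Lett. **93**, 136403 (2004).

[13] I. S. Beloborodov, K. B. Efetov, A. V. Lopatin, and V. M. Vinokur, Phys. Rev. Lett. **91**, 246801 (2003).
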